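\documentclass[prd,onecolumn,nofootinbib,notitlepage,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newtheorem{result}{Result}

\begin{document}

\title{Black Hole Perturbations and Duality Beyond Einstein--Maxwell Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charged black holes arise in many theories with nonlinear or multiple vector fields. If they are dyonic, fluctuations of opposite parity mix, and stability at finite multipole number is hard to decide. In this paper, the duality-invariant perturbation theory of the Reissner--Nordstr\"om black hole is extended to gravity coupled to any number of abelian vectors and neutral scalars, with an arbitrary vector Lagrangian that is even in the field strengths. The linearised equations, with general dyonic sources, reduce to a closed-form, symplectic-covariant system of wave equations. Its energy yields two stability theorems. First, a black hole of ghost-free nonlinear electrodynamics is mode stable if and only if the energy density is convex in the radial electric and magnetic inductions throughout the exterior. In particular, causality implies mode stability. Second, all static four-charge black holes of $\mathcal N=8$ supergravity are mode stable under all bosonic fluctuations.
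\end{abstract}

\maketitle

\section{Introduction}

The radiation emitted by a perturbed black hole (BH), and its stability, are most easily studied through master wave equations. For the electric Reissner--Nordstr\"om (RN) BH these have long been known \cite{ZM,GS,KI}. A magnetic charge mixes the usual even and odd fluctuations. Pere\~niguez \cite{P} undid this mixing in the Einstein--Maxwell theory by using duality-invariant variables, and obtained master equations with general dyonic sources. He also anticipated an extension to other self-dual theories, such as axion-dilaton gravity \cite{KO}.

Beyond the Einstein--Maxwell theory the picture is incomplete. In nonlinear electrodynamics, Moreno and Sarbach \cite{MS} and Nomura, Yoshida and Soda \cite{NYS} gave sufficient conditions for the stability of purely electric or purely magnetic BHs. These include an upper bound on an angular speed of light, and BHs that violate it have been left undecided \cite{Romero}. For dyonic BHs with one vector and at most one scalar, reduced quadratic actions were derived in \cite{Tan,CL,ZDT}, and used to obtain local no-ghost and gradient conditions or numerical spectra. Local conditions need not imply stability at finite multipole number, as the growing modes found in \cite{ZDT} show. With scalars, symmetric master systems are known for electric backgrounds of two-derivative theories \cite{JRR,Buchel}. Pope, Rohrer and Whiting proved mode stability of the single-charge dilaton BHs, and of the corresponding solution of axion-dilaton supergravity \cite{PRW}.

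Here we obtain the following results, which to our knowledge are new.
\begin{enumerate}
\item We give master equations with general sources for any number of vectors and scalars, arbitrary dyonic charges and a nonlinear vector Lagrangian. Self-duality is not required. They contain the equations of \cite{P} as a special case.
\item Without scalars, we give a necessary and sufficient condition for mode stability. It covers dyonic BHs, and shows that the upper bound of \cite{MS,NYS} can be dropped.
\item We prove mode stability of the BHs of maximal supergravity with four independent charges, for all 128 bosonic degrees of freedom and every multipole. This includes the axion-dilaton BHs of \cite{KO}.
\end{enumerate}
The method combines the symplectic formulation of Gaillard and Zumino \cite{GZ}, the use of the flux perturbation as a master variable \cite{P}, and the covariant form of the Zerilli--Moncrief reduction \cite{GS,ST,MS}. Writing the energy as a sum of squares is a matrix version of the $S$-deformation of \cite{KI}.

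Section \ref{sec:bg} introduces the theories and their BHs. Section \ref{sec:lin} presents the linearised equations and the master system, and Section \ref{sec:stab} the stability theorems. Their scope is discussed in Section \ref{sec:disc}. The longer derivations are in Appendices \ref{app:master} and \ref{app:sugra}.

\section{Dyonic Black Holes and Symplectic Duality}\label{sec:bg}

In geometric units, we consider the action
\begin{equation}\label{action}
I=\frac1{16\pi}\int d^4x\sqrt{-\hat g}\left[\hat R-2\,\partial_\mu\phi\cdot\partial^\mu\phi+2L(\phi,F)\right].
\end{equation}
The dot is a Riemannian metric on the scalar manifold, which we also use to identify vectors and covectors. Its curvature is $\mathcal R$, with $\sigma\cdot\mathcal R(\sigma,s)s\geq0$ on a sphere. The function $L$ depends on the scalars and on $n$ abelian field strengths $F^I$. It is Lorentz invariant and even under $F\mapsto-F$, as is any function of the invariants $F^I_{\mu\nu}F^{J\mu\nu}$ and $F^I_{\mu\nu}\star F^{J\mu\nu}$. It may violate parity, and it includes any scalar potential or cosmological constant. Maxwell's theory is $L=E^2-B^2-\Lambda$.

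In an orthonormal frame, let $D_I=\frac12\partial L/\partial E^I$ and $H_I=-\frac12\partial L/\partial B^I$. The $2n$-component vectors $\mathbf B=(B^I,D_I)$ and $\mathbf E=(E^I,-H_I)$ are the magnetic and electric parts of a vector of 2-forms $\mathbf F$. We assume that the energy density $\cH=2D_I\cdot E^I-L$ is a smooth function of $(\phi,\mathbf B)$ near the background values. The field equations are then
\begin{equation}\label{eom}
d\mathbf F=\mathbf J,\qquad \mathbf E=\tfrac12\,\omega\frac{\partial\cH}{\partial\mathbf B},\qquad
\hat\Box\phi=\tfrac12\partial_\phi\cH+\hat J,\qquad \hat G_{\mu\nu}=T_{\mu\nu}+S_{\mu\nu}.
\end{equation}
Here $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and we write $\langle a,b\rangle=a^T\omega b$. Derivatives of target-space vectors are always covariant. The scalars contribute $2\partial_\mu\phi\cdot\partial_\nu\phi-\hat g_{\mu\nu}(\partial\phi)^2$ to $T_{\mu\nu}$, and the vectors contribute
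\begin{equation}\label{stress}
T_{00}=\cH,\qquad T_{ij}=-\mathbf B_j^T\frac{\partial\cH}{\partial\mathbf B_i}+\delta_{ij}\Big(\mathbf B_k^T\frac{\partial\cH}{\partial\mathbf B_k}-\cH\Big).
\end{equation}
The sources $\mathbf J$, $\hat J$, $S_{\mu\nu}$ are of first order. They are arbitrary, except that $d\mathbf J=0$ and $T_{\mu\nu}+S_{\mu\nu}$ must be conserved when the matter equations hold. Constant $Sp(2n,\mathbb R)$ transformations of $\mathbf F$ and $\mathbf J$, with $\cH$ treated as a scalar, preserve the form of \eqref{eom}. Our equations will be covariant under them, whether or not they are symmetries.

Consider a nearly radial field $\mathbf B=x\,e_1+\mathbf B_\perp$, with $x\in\mathbb R^{2n}$. Rotation invariance and evenness make $\cH$ invariant under $O(2)$ acting on $\mathbf B_\perp$. Hence
\begin{equation}
\cH=\rho(x,\phi)+\mathbf B_2^T\cM\mathbf B_2+\mathbf B_3^T\cM\mathbf B_3+O(\mathbf B_\perp^4),\qquad \cA\equiv\tfrac12\rho_{xx},
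\end{equation}
where $\cM(x,\phi)$ is symmetric and subscripts on $\rho$ denote derivatives. Lorentz invariance gives
\begin{equation}\label{Mids}
\rho_x=2\cM x,\qquad (\omega\cM)^2=-1 .
\end{equation}
To see the first, note that $\partial\cH/\partial\mathbf B=\rho_x\,e$ at $\mathbf B=x\,e$ for every unit vector $e$, and tilt $e$ to first order. For the second, a radial boost leaves $x$ fixed and acts as $\delta\mathbf E_\perp\propto e_1\times\mathbf B_\perp$, $\delta\mathbf B_\perp\propto-e_1\times\mathbf E_\perp$. It must preserve $\mathbf E_\perp=\omega\cM\mathbf B_\perp$.

We assume throughout the no-ghost condition $\cM>0$. Since $\cM$ is invertible by \eqref{Mids}, this holds on the whole exterior once it holds at one radius, for instance in a Maxwellian far zone.

The backgrounds are static, spherically symmetric BHs with charge vector $\Gamma=(P^I,Q_I)$,
\begin{equation}\label{bg}
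ds^2=-N^2f\,dt^2+\frac{dr^2}{f}+r^2\Omega_{AB}d\theta^Ad\theta^B,\qquad
\mathbf F=\Gamma\epsilon-\omega\cM x\,\varepsilon,\qquad x=\frac{\Gamma}{r^2},
\end{equation}
and $\phi=\phi(r)$. Here $\varepsilon=Ndt\wedge dr$ and $\epsilon$ is the volume form of the unit sphere. The functions $N>0$, $f$, $\phi$ are smooth up to the horizon $r_h$, where $f=0$. The exterior is the region $f>0$ just outside it. Defining
\begin{equation}
s\equiv\tfrac12r\phi',\qquad b\equiv x^T\cM\Gamma\geq0,
\end{equation}
the background equations read
\begin{equation}\label{bgeq}
rN'=4s^2N,\qquad rf'=1-f-r^2\rho-4fs^2,\qquad rfs'+(1-r^2\rho)s=\tfrac14r^2\rho_\phi .
\end{equation}

\section{Linear Fluctuations}\label{sec:lin}

We follow the conventions of \cite{P}. The metric of the $(t,r)$ plane is $g_{ab}dy^ady^b$, with derivative $\nabla$, wave operator $\Box$ and $r_a=\nabla_ar$. The harmonics are $Y$, $Z_A=D_AY$ and $X_A=\epsilon_A{}^BZ_B$, and we set $\lambda^2=l(l+1)$ and $\mu=\lambda^2-2$. We take $l\geq2$ first.

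\subsection{Einstein Equations}

In the Regge--Wheeler gauge the scalars are perturbed by $\delta\phi\,Y$ and the metric is
\begin{equation}\label{metric}
(g_{ab}+k_{ab}Y)dy^ady^b+r^2(1+KY)\,\Omega_{AB}\,\vartheta^A\vartheta^B,\qquad \vartheta^A=d\theta^A+v_aX^Ady^a .
\end{equation}
The gauge is completely fixed, so all amplitudes coincide with gauge-invariant ones. Let $k=k^a{}_a$ and $\cO=-\frac12r^4\varepsilon^{ab}\nabla_av_b$. In the coframe $(dy^a,\vartheta^A)$ we write $T_{aA}=t_aZ_A+\tilde t_aX_A$. The source has $S_{ab}=\Sigma_{ab}Y$ and $S_{aA}=\Sigma_aZ_A+\Upsilon_aX_A$. The even traceless part of $S_{AB}$ is $\mathcal S(D_AD_B+\frac12\lambda^2\Omega_{AB})Y$, and $\hat J=JY$.

We need the following standard components of the linearised Einstein equations \cite{GS,P}:
\begin{align}
\delta\Big\{-\frac2r\nabla_a\nabla_br-\frac{\mathcal F-1}{r^2}g_{ab}-T_{ab}+g_{ab}T^c{}_c\Big\}+\frac{\lambda^2}{2r^2}(k_{ab}+Kg_{ab})&=\Sigma_{ab}-g_{ab}\Sigma^c{}_c,\label{Eab}\\
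\nabla^bk_{ab}-\nabla_a(k+K)+\frac{k}{r}r_a&=2(t_a+\Sigma_a),\label{Ea}\\
k&=-2\mathcal S,\label{Ek}\\
r^{-2}\varepsilon_{ab}\nabla^b\cO+\tfrac12\mu v_a&=\tilde t_a+\Upsilon_a.\label{Eodd}
\end{align}
Here $\mathcal F=(\nabla r)^2$, and $\delta$ is the two-dimensional variation with $\delta g_{ab}=k_{ab}$ and $\delta r=rK/2$. To first order, $T_{ab}-g_{ab}T^c{}_c=2\nabla_a\phi\cdot\nabla_b\phi-g_{ab}(\nabla\phi)^2+\rho\,g_{ab}$.

\subsection{The Vector Fields}

Let $\Gamma+\Phi Y$ be the flux per unit solid angle. The radial part of the constitutive relation in \eqref{eom} fixes the $ab$ component of $\mathbf F$, so that
\begin{align}
\delta\mathbf F&=\Phi Y\epsilon+(\alpha+\Gamma v)\wedge dY+\beta\wedge X-\omega\left[\delta(\cM x)+\tfrac12k\cM x\right]Y\varepsilon,\\
\delta(\cM x)&=r^{-2}\cA(\Phi-\Gamma K)+\tfrac12\rho_{x\phi}\delta\phi .
\end{align}
The term $\Gamma v\wedge dY$ comes from writing $\Gamma\epsilon$ in the coframe $\vartheta^A$. The 1-forms $\alpha,\beta$ therefore give the transverse fields in an orthonormal frame, $r\mathbf B_A=\beta_1Z_A-\alpha_1X_A$ and $r\mathbf E_A=-\alpha_0Z_A-\beta_0X_A$. The relation $\mathbf E_\perp=\omega\cM\mathbf B_\perp$ becomes
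\begin{equation}\label{alpha}
\alpha_a=-\omega\cM\,\varepsilon_{ab}\beta^b .
\end{equation}
By \eqref{stress}, $T_{1A}=-2x^T\cM\mathbf B_A$ in every radially boosted frame. Using $\cM\omega\cM=\omega$ and adding the scalars,
\begin{equation}\label{ta}
t_a=-2x^T\cM\beta_a+\frac4r(s\cdot\delta\phi)r_a,\qquad \tilde t_a=-2\varepsilon_{ab}\langle x,\beta^b\rangle .
\end{equation}
Since $dX=\lambda^2Y\epsilon$, the general closed current is
\begin{equation}
\mathbf J=\lambda^2 j\wedge Y\epsilon-dj\wedge X+\omega\mathcal V\,\varepsilon\wedge dY,
\end{equation}
with arbitrary $2n$-component amplitudes $j_a$ and $\mathcal V$. Using $dv=2r^{-4}\cO\,\varepsilon$ and $d\alpha=\omega\nabla^a(\cM\beta_a)\,\varepsilon$, the equation $d\mathbf F=\mathbf J$ is equivalent to
\begin{equation}\label{maxwell}
\beta_a=\frac{\nabla_a\Phi}{\lambda^2}-j_a,\qquad
\nabla^a(\cM\beta_a)-\delta(\cM x)-\tfrac12k\cM x-\frac{2\cO}{r^4}\,\omega\Gamma=\mathcal V .
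\end{equation}

\subsection{Master Wave Equations}\label{sec:master}

We state the outcome here and derive it in Appendix \ref{app:master}. Define the background quantities
\begin{align}
U&=\lambda^2-2f+rf'+8fs^2,\qquad w=rfs'+Us,\label{Udef}\\
W\sigma&=8rf(s\cdot\sigma)s'+2r^2(\rho_\phi\cdot\sigma)s+\tfrac12r^2\rho_{\phi\phi}\sigma-4f\mathcal R(\sigma,s)s .\label{Wdef}
\end{align}
The operator $W$ is symmetric by \eqref{bgeq}. The function $U$ obeys
\begin{equation}\label{Uid}
(NrU)'=N(\mu+4b+4\lambda^2s^2),
\end{equation}
so $[Nr(U-\mu)]'=N(4b+8s^2)\geq0$. At the horizon $U-\mu=2+rf'\geq2$. Hence
\begin{equation}\label{Upos}
U>\mu\geq0\quad\text{on the horizon and in the exterior, for all } l\geq1 .
\end{equation}
With $z_a=[k_{ab}r^b-r\nabla_aK-4(s\cdot\delta\phi)r_a]/U$, the master variables are
\begin{equation}\label{vars}
\Psi=K+2r^az_a,\qquad \Pi=\tfrac12\lambda^2\cO+\langle\Gamma,\Phi\rangle,\qquad \chi=\Phi-\Gamma\Psi,\qquad \sigma=\delta\phi+2s\,r^az_a .
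\end{equation}
They describe the two gravitational polarisations, the $2n$ vector polarisations and the scalars. We also introduce
\begin{equation}\label{nu}
\nu=\frac{\mu\Psi-4x^T\cM\chi+4\lambda^2s\cdot\sigma}{U},\qquad
\pi_a=\frac{2r}{U}\big(\Sigma_{ab}r^b-\Sigma^c{}_cr_a\big),\qquad \varpi_a=\frac{\nu r_a}{r}-\pi_a,
\end{equation}
and the modified derivatives
\begin{equation}\label{Ps}
\begin{aligned}
P^\Psi_a&=\nabla_a\Psi+\varpi_a, &\qquad P^\chi_a&=\nabla_a\chi-\Gamma\varpi_a-\lambda^2j_a,\\
P^\sigma_a&=\nabla_a\sigma+s\,\varpi_a, & P^\Pi_a&=\nabla_a\Pi-\lambda^2\langle\Gamma,j_a\rangle-\tfrac12\lambda^2r^2\varepsilon_{ab}\Upsilon^b .
\end{aligned}
\end{equation}
Finally, let
\begin{equation}\label{Qdef}
\cQ=\lambda^2\nu+\frac{rr^a}{U}\Big(\mu P^\Psi_a-4x^T\cM P^\chi_a+4\lambda^2s\cdot P^\sigma_a\Big)+\frac{\lambda^2}{U}\Big(r^2\Sigma^c{}_c+2rr^a\Sigma_a-4w\cdot\sigma\Big).
\end{equation}

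\begin{result}\label{res1}
For $l\geq2$, the map \eqref{vars} is a bijection from exterior solutions of the linearised equations \eqref{eom}, modulo gauge, to solutions of
\begin{align}
\nabla^a(r^{-2}P^\Pi_a)&=\mu r^{-4}\big(\Pi-\langle\Gamma,\chi\rangle\big),\label{mPi}\\
\nabla^a(r^2P^\Psi_a)&=\cQ-\lambda^2\mathcal S,\label{mPsi}\\
\nabla^a(\cM P^\chi_a)&=-\cM x\,\cQ+\lambda^2\big(r^{-2}\cA\chi+\tfrac12\rho_{x\phi}\sigma+\mathcal V\big)+4r^{-4}\big(\Pi-\langle\Gamma,\chi\rangle\big)\omega\Gamma,\label{mchi}\\
\nabla^a(r^2P^\sigma_a)&=s\cQ-w\nu+(W+\lambda^2)\sigma+4\lambda^2(s\cdot\sigma)s+\tfrac12\rho_{\phi x}\chi+r^2\big(J-\Sigma^c{}_cs+r^a\pi_as'\big).\label{msigma}
\end{align}
The inverse needs no integration. It is given by \eqref{Ek}, \eqref{alpha}, the first of \eqref{maxwell}, \eqref{vars} and
\begin{equation}\label{recon}
\lambda^2z_a=-rP^\Psi_a,\qquad \mu\lambda^2r^2v_a=-4\,\varepsilon_a{}^bP^\Pi_b .
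\end{equation}
\end{result}

Without sources, these are the Euler--Lagrange equations of $-\int\mathcal L\,\varepsilon$, where
\begin{align}
\mathcal L={}&\frac{4(\nabla\Pi)^2}{\mu r^2}+\frac{\mu r^2}{4}(P^\Psi)^2+P^{\chi\,T}_a\cM P^{\chi\,a}+\lambda^2r^2(P^\sigma)^2+\frac4{r^4}\big(\Pi-\langle\Gamma,\chi\rangle\big)^2\notag\\
&+\lambda^2\Big[\frac U4\Big(\nu-\frac{4w\cdot\sigma}{U}\Big)^2+\mathcal C+\Theta\Big],\label{L}\\
\mathcal C={}&r^{-2}\chi^T\cA\chi+\chi^T\rho_{x\phi}\sigma+\tfrac12r^2\sigma\cdot\rho_{\phi\phi}\sigma,\label{C}\\
\Theta={}&\lambda^2|\sigma|^2+4(\lambda^2-U)(s\cdot\sigma)^2+2r^2(s\cdot\sigma)(\rho_\phi\cdot\sigma)-\frac4U(rfs'\cdot\sigma)^2-4f\,\sigma\cdot\mathcal R(\sigma,s)s .\label{Theta}
\end{align}
We use real harmonics. Note that $\mathcal C$ is $r^2/2$ times the Hessian of $\rho$ in the direction $(\chi/r^2,\sigma)$. To verify \eqref{L}, expand the square bracket as
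\[
\tfrac14U\nu^2-2\nu\,w\cdot\sigma+\sigma\cdot(W+\lambda^2)\sigma+4\lambda^2(s\cdot\sigma)^2+r^{-2}\chi^T\cA\chi+\chi^T\rho_{x\phi}\sigma .
\]
The variation of $\mathcal L$ through $\nu$ is $\frac12U\cQ\,\delta\nu$, which produces the terms with $\cQ$. The variation at fixed $\nu$ produces the others.

For $l=1$, $\Psi$ is pure gauge and drops out of \eqref{mchi} and \eqref{msigma}, which remain valid, while $\Pi$ is fixed by $P^\Pi_a=0$. Without sources $\Pi$ is a constant that shifts the angular momentum. We set it to zero and omit the first two terms of \eqref{L}. For source-free $l=0$ fluctuations at fixed mass and charges, only the scalars propagate, with $\mathcal L=r^2(\nabla\sigma)^2+\sigma\cdot W\sigma$.

Generalised even and odd sectors can be read off from these equations. Suppose that $\mathbb R^{2n}=L_+\oplus L_-$ is a constant splitting, with $\Gamma\in L_+$ and $\langle\Gamma,L_+\rangle=0$. Suppose also that the scalar fluctuations split into parallel orthogonal subspaces $T_\pm$, with $s\in T_+$. If $\cM$, $\mathcal C$ and $\mathcal R(\cdot,s)s$ do not mix $+$ with $-$, then $(\Psi,\chi_+,\sigma_+)$ decouples from $(\Pi,\chi_-,\sigma_-)$. This happens in every duality-invariant nonlinear electrodynamics with $n=1$. There $\rho=\rho(|x|)$, so $\Gamma$ is an eigenvector of $\cM$ and $\cA$, and we take $L_+=\mathbb R\Gamma$ and $L_-=\Gamma^\perp$. It also happens for the supergravity BHs of Section \ref{sec:sugra}, which confirms the expectation of \cite{P} about axion-dilaton gravity.

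As a check, take the RN(A)dS BH of mass $M$, for which $\cM=\cA=1$. In terms of $\psi=(\sqrt\mu\,r\Psi/2,\ \Gamma^T\chi/|\Gamma|)$ and $e=(\sqrt\mu,\,-2|\Gamma|/r)$, the even part of \eqref{L} is
\[
(\nabla_a\psi+r_a\mathcal B\psi)^2+\lambda^2\psi^T\Big(\frac{\mathcal B}r+\frac1{r^2}\Big)\psi,\qquad \mathcal B=\frac{ee^T}{rU}-\frac{\mathrm{diag}(1,0)}{r}.
\]
The traceless part of $r^2U\mathcal B$ is constant, so a constant rotation diagonalises $\mathcal B$. Its eigenvalues are $\mathcal B_q=-q/[r(\mu r+q)]$, with $q=3M\pm\sqrt{9M^2+4\mu|\Gamma|^2}$. The resulting potentials, $f\mathcal B_q^2-(f\mathcal B_q)'+\lambda^2\mu/[r(\mu r+q)]$, are exactly the $V^+_{1,2}$ of \cite{P}. The odd part gives $V^-_{1,2}=(\lambda^2r^2-qr+4|\Gamma|^2)/r^4$ in the same way.

\section{Stability}\label{sec:stab}

Collect the master variables in $\mathbf u$, and let $dr_*=dr/(Nf)$. The source-free equations take the form $\partial_t^2\mathbf u+H_l\mathbf u=0$. The operator $H_l$ is symmetric for the positive norm
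\[
\|\mathbf u\|^2=\int\Big[\frac{4\Pi^2}{\mu r^2}+\frac{\mu r^2}4\Psi^2+\chi^T\cM\chi+\lambda^2r^2|\sigma|^2\Big]dr_*,
\]
with the evident changes for $l=0,1$. Its quadratic form is
\begin{equation}\label{energy}
E_l[\mathbf u]=\int\mathcal L\big|_{\partial_t=0}\,N\,dr .
\end{equation}
We call the BH \emph{mode stable} if $E_l\geq0$ on smooth, compactly supported $\mathbf u$, for every $l$.

This has the usual meaning. When $r_*$ covers the real line, as for flat or de Sitter asymptotics, $E_l\geq0$ makes $H_l$ essentially self-adjoint. Indeed, let $(H_l+1)\mathbf u=0$ with $\|\mathbf u\|<\infty$. For a cutoff $c(r_*)$, integration by parts gives $E_l[c\mathbf u]+\|c\mathbf u\|^2=\|(\partial_{r_*}c)\mathbf u\|^2$, and widening the cutoff gives $\mathbf u=0$. The spectrum is therefore non-negative, and no normalisable solution grows exponentially. For anti-de Sitter asymptotics the same holds with the Friedrichs boundary condition. Conversely, if $E_l$ takes a negative value, every self-adjoint extension has negative spectrum, and hence exponentially growing solutions.

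\subsection{Nonlinear Electrodynamics}

\begin{result}\label{res2}
In a theory \eqref{action} without scalars, a BH \eqref{bg} with $\cM>0$ and arbitrary charges is mode stable if and only if $\cA=\frac12\rho_{xx}$ is positive semidefinite throughout the exterior. With scalars, this condition is still necessary.
\end{result}

For the proof, note first that without scalars $\Theta=0$ and $\mathcal C=r^{-2}\chi^T\cA\chi$, and there is no propagating monopole. On static configurations all other terms of \eqref{L} are non-negative, because $\cM>0$, $f>0$ and \eqref{Upos} holds. This proves sufficiency. Now suppose that $\cA$ has a negative direction at some radius. Choose a fixed $\chi$ along that direction, supported near that radius, and set $\Psi=\Pi=\sigma=0$. As $l\to\infty$ we have $U=\lambda^2+O(1)$ and $\nu=O(\lambda^{-2})$, so
\[
E_l=\lambda^2\int r^{-2}\chi^T\cA\chi\,N\,dr+O(1).
\]
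This is negative for all large $l$, which proves necessity.

The criterion has a simple meaning. On a constant background in flat space, a wave travelling along $e_2$ obeys $\partial_t\,\delta\mathbf B_1=-\omega\cM\,\partial_2\delta\mathbf B_3$ and $\partial_t\,\delta\mathbf B_3=\omega\cA\,\partial_2\delta\mathbf B_1$. By \eqref{Mids}, the squared speeds $c_\perp^2$ of light across the field are the eigenvalues of $\cM^{-1}\cA$. The BH is thus mode stable exactly when these speeds are real. In a causal theory $0\leq c_\perp^2\leq1$, so its BHs, studied in \cite{RT}, are mode stable for any dyonic charge. An example is Born--Infeld theory, where $\rho=2T(\sqrt{1+|x|^2/T}-1)$ is convex. The sufficient conditions of \cite{MS,NYS} include the further bound $fc_\perp^2\leq3$ for one polarisation. Result \ref{res2} shows that it is not needed.

\subsection{Maximal Supergravity}\label{sec:sugra}

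The bosonic sector of ungauged $\mathcal N=8$ supergravity \cite{CJ} has the form \eqref{action}, with $n=28$, scalar manifold $E_{7(7)}/SU(8)$ and $\rho=x^T\cM(\phi)x$. Under $SL(2,\mathbb R)^3\times SO(4,4)$,
\begin{equation}\label{branch}
\mathbf{56}=(2,2,2;1)+(2,1,1;8_v)+(1,2,1;8_s)+(1,1,2;8_c).
\end{equation}
The first term contains the vectors of the STU model. Let $\sZ_k,\sX_k$ be the Pauli matrices acting on the $k$th doublet. With only three orthonormal dilatons $\phi_k$ switched on, $\cM=\exp(2\sum_k\phi_k\sZ_k)$. On $(2,2,2;1)$ one has $\omega=\sZ_1\sZ_2\sZ_3\sX_1\sX_2\sX_3$. Let $L_\pm$ be its subspaces with $\sZ_1\sZ_2\sZ_3=\pm1$. The four basis vectors of $L_+$ have $\sZ_k$-eigenvalues
\[
a_i\in\{(1,1,1),\,(1,-1,-1),\,(-1,1,-1),\,(-1,-1,1)\}.
\]
The four-charge BHs \cite{CY} have $\Gamma\in L_+$ and
\begin{equation}\label{four}
\begin{gathered}
ds^2=-\frac{\varrho^2-\varrho_0^2}{r^2}dt^2+\frac{r^2d\varrho^2}{\varrho^2-\varrho_0^2}+r^2d\Omega^2,\qquad r^4=\prod_{i=1}^4(\varrho+q_i),\\
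e^{a_i\cdot\phi}=\frac r{\varrho+q_i},\qquad 4\Gamma_i^2=q_i^2-\varrho_0^2 .
\end{gathered}
\end{equation}
The horizon is at $\varrho=\varrho_0$, and $q_i\geq\varrho_0\geq0$ with $q_i>0$. The signs of the $\Gamma_i$ are free, so both the supersymmetric and the non-supersymmetric extremal limits are included.

\begin{result}\label{res3}
Every BH \eqref{four} is mode stable in the full bosonic sector of $\mathcal N=8$ supergravity.
\end{result}

The proof is given in Appendix \ref{app:sugra}. The result extends to the $E_{7(7)}$ images of \eqref{four}, and to every consistent truncation that contains them. In particular it covers the axion-dilaton BHs of \cite{KO}. An $SL(2,\mathbb R)\times O(n)$ transformation, given by the singular value decomposition of their charge matrix, brings these to the case $q_1=q_2$, $q_3=q_4$. The remaining uncharged vectors decouple and have positive energy.

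\section{Discussion}\label{sec:disc}

We have reduced the sourced fluctuations of any BH \eqref{bg} of the theories \eqref{action} to the system \eqref{mPi}--\eqref{msigma}. The vector Lagrangian enters only through $\rho$ and $\cM$. The equations can be used directly to compute the radiation from dyonic or scalar-charged matter orbiting such a BH. Their energy gives a sharp stability criterion in nonlinear electrodynamics, and proves the stability of the four-charge BHs of maximal supergravity.

Our stability statements exclude exponential growth in the exterior. They do not establish decay or nonlinear stability, and they do not exclude polynomial growth of derivatives on extremal horizons. With scalars, convexity in $x$ is not sufficient, and $\mathcal C+\Theta$ has to be examined in each model. We have not done so for the most general static BH of $\mathcal N=8$ supergravity, which has a fifth independent charge parameter. Charged scalars, derivative couplings such as those of \cite{Tan}, and rotation lie outside the present framework.

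\appendix

\section{Derivation of the Master Wave Equations}\label{app:master}

\subsection{Background Identities}

Equations \eqref{Mids} and \eqref{bgeq} give
\begin{equation}\label{ids}
\begin{gathered}
r\Box r=rf'+4fs^2=1-f-r^2\rho,\qquad r^3\rho'=2r^2\rho_\phi\cdot s-4b,\\
r\nabla_ar_b=\tfrac12(U-\lambda^2+2f)g_{ab}-4s^2r_ar_b .
\end{gathered}
\end{equation}
Eliminating $f'$ from \eqref{Udef} gives $U=\lambda^2+1-3f-r^2\rho+4fs^2$. Its derivative is
\[
rU'=(4s^2-3)rf'-2r^2\rho+4b-8(1-r^2\rho)s^2 .
\]
Substituting for $rf'$ yields $rU'+(1+4s^2)U=\mu+4b+4\lambda^2s^2$, which is \eqref{Uid}.

Next, divide the last equation in \eqref{bgeq} by $r^2$ and differentiate. This gives
\[
r^2(fs')'+r^2(\Box r)s'-2s=\tfrac12r^2\rho_{\phi\phi}s-\tfrac12\rho_{\phi x}\Gamma+(2r^2\rho_\phi\cdot s-4b)s .
\]
Since $\nabla^a(r^2\nabla_as)=r^2(fs')'+(2+4s^2)rfs'$, we obtain
\begin{equation}\label{sid}
\nabla^a(r^2\nabla_as)=Ws-\tfrac12\rho_{\phi x}\Gamma+(2-4b)s+(\lambda^2-U)rs' .
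\end{equation}

\subsection{Odd Metric Fluctuations}

Insert $\tilde t_a$ from \eqref{ta} and $\beta_a$ from \eqref{maxwell} into \eqref{Eodd}. The gradients of $\cO$ and $\langle\Gamma,\Phi\rangle$ combine into $\nabla_a\Pi$, and the result is the second equation in \eqref{recon}. Its curl is \eqref{mPi}, because $\langle\Gamma,\Phi\rangle=\langle\Gamma,\chi\rangle$ implies
\begin{equation}\label{OPi}
\lambda^2\cO=2\big(\Pi-\langle\Gamma,\chi\rangle\big).
\end{equation}

\subsection{Even Metric Fluctuations}

Write $\partial=r^a\nabla_a$ and $z=r^az_a$. For a two-dimensional scalar $Q$, let $\Delta Q=\delta Q-\frac12rKQ'$ be its perturbation at fixed areal radius. Then
\begin{equation}
\varphi\equiv\Delta\phi=\delta\phi-sK=\sigma-s\Psi,\qquad \Delta x=\frac{\Phi}{r^2},\qquad r^2\Delta\rho=r^2\rho_\phi\cdot\varphi+2x^T\cM\Phi .
\end{equation}
The definition of $z_a$ reads
\begin{equation}\label{kr}
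k_{ab}r^b=Uz_a+r\nabla_aK+4(s\cdot\varphi+s^2K)r_a .
\end{equation}
Together with $\delta\mathcal F=-k_{ab}r^ar^b+\partial(rK)$, it gives
\begin{equation}\label{Xi}
\Xi\equiv\Delta\mathcal F+4f\,s\cdot\varphi=\tfrac12(\lambda^2K-U\Psi).
\end{equation}

The braces in \eqref{Eab} vanish on the background, so they may be contracted before varying. Contraction with $r^2r^a$ turns them into
\[
\nabla_b[r(1-\mathcal F)]-r^2\big[2\,\partial\phi\cdot\nabla_b\phi-r_b(\nabla\phi)^2+\rho\,r_b\big].
\]
Write each field as its background function of the perturbed radius, plus its $\Delta$. The background terms cancel identically, and the variation is $-\nabla_b(r\Delta\mathcal F)-(4s^2\Delta\mathcal F+r^2\Delta\rho)r_b-4rf\,s\cdot\nabla_b\varphi$. By \eqref{bgeq}, the contracted equation is therefore
\begin{equation}\label{E1}
-N^{-1}\nabla_b(Nr\Xi)-2x^T\cM\Phi\,r_b+\tfrac12\lambda^2(k_{ab}r^a+Kr_b)=\tfrac12rU\pi_b .
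\end{equation}
From \eqref{kr}, $k_{ab}r^a+Kr_b=Uz_b+N^{-1}\nabla_b(NrK)+4(s\cdot\varphi)r_b$. With \eqref{Xi}, equation \eqref{E1} becomes
\[
N^{-1}\nabla_b(NrU\Psi)+\lambda^2Uz_b+4\big(\lambda^2s\cdot\varphi-x^T\cM\Phi\big)r_b=rU\pi_b .
\]
By \eqref{Uid}, this is the first equation in \eqref{recon}. We shall also use
\begin{equation}\label{subs}
K=\Psi-2z,\qquad \lambda^2\beta_a=P^\chi_a+\Gamma P^\Psi_a,\qquad \nabla_a\varphi=P^\sigma_a-sP^\Psi_a-s'\Psi r_a .
\end{equation}

The trace of \eqref{Eab} is
\begin{equation}\label{trace}
2r\Delta(\Box r)+2\Delta\mathcal F+2r^2\Delta\rho-\lambda^2\big(K+\tfrac12k\big)=r^2\Sigma^c{}_c .
\end{equation}
To evaluate its first term, start from
\[
2\delta(\Box r)=-\nabla^a(k_{ab}r^b-r\nabla_aK)+K\Box r-\big[\nabla^a(k_{ab}r^b)-\partial(K+k)\big].
\]
By the $r^a$ component of \eqref{Ea} and by \eqref{ids}, $r$ times the square bracket equals
\[
2rr^a(t_a+\Sigma_a)+\tfrac12(U-\lambda^2)k-4s^2k_{ab}r^ar^b .
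\]
Now insert \eqref{kr} and \eqref{ta}. The terms with $\partial K$ cancel. The coefficient of $K$ in $2r\Delta(\Box r)$ is $r\Box r-r^2(\Box r)'-4rf(s^2)'-4(rf'+2f)s^2=-rU'$. Thus
\begin{align*}
2r\Delta(\Box r)={}&-r\nabla^a(Uz_a)+4s^2Uz-rU'K-4r\,\partial(s\cdot\varphi)-4(rf'+2f)s\cdot\varphi\\
&+4rr^ax^T\cM\beta_a-2rr^a\Sigma_a-\tfrac12(U-\lambda^2)k .
\end{align*}
Substituting this and \eqref{Xi} into \eqref{trace}, and eliminating $\rho_\phi$ with \eqref{bgeq}, we find
\begin{align*}
&-r\nabla^a(Uz_a)+4s^2Uz-rU'K-U\Psi-\tfrac12Uk-4r\,s\cdot\partial\varphi+4(w-\lambda^2s)\cdot\varphi\\
&\qquad+4x^T\cM(\Phi+rr^a\beta_a)=r^2\Sigma^c{}_c+2rr^a\Sigma_a .
\end{align*}
With \eqref{subs}, \eqref{recon} and \eqref{Uid}, the left-hand side reduces to
\[
-U\nabla^a(rz_a)-\tfrac12Uk+\mu z-U\nu+4w\cdot\sigma+\frac{4rr^a}{\lambda^2}\big(x^T\cM P^\chi_a-\lambda^2s\cdot P^\sigma_a\big).
\]
Multiplying by $\lambda^2/U$ gives
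\begin{equation}\label{Qeq}
\nabla^a(r^2P^\Psi_a)-\tfrac12\lambda^2k=\cQ,
\end{equation}
which is \eqref{mPsi} once \eqref{Ek} is used.

\subsection{Vector and Scalar Fluctuations}

Since $\delta x=\chi/r^2-rzx'$ and $\delta\phi=\sigma-rz\phi'$, we have
\[
\delta(\cM x)=r^{-2}\cA\chi+\tfrac12\rho_{x\phi}\sigma-rz(\cM x)' .
\]
By \eqref{recon}, $\nabla^a(\cM\Gamma P^\Psi_a)=\cM x\,\nabla^a(r^2P^\Psi_a)-\lambda^2rz(\cM x)'$. The terms with $(\cM x)'$ therefore cancel in \eqref{maxwell}. Using \eqref{subs}, \eqref{Qeq} and \eqref{OPi}, what remains is \eqref{mchi}.

For the scalars, write $\phi$ as the background function of the perturbed radius, displaced by $\varphi$. The linearised equation, multiplied by $r^2$, is
\begin{align*}
&\nabla^a(r^2\nabla_a\varphi)+4f\mathcal R(\varphi,s)s+2(s+rs')\Delta\mathcal F+2rs\,\Delta(\Box r)-\lambda^2(\varphi+sK)\\
&\qquad=\tfrac12r^2\rho_{\phi\phi}\varphi+\tfrac12\rho_{\phi x}\Phi+r^2J .
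\end{align*}
Eliminating $\Delta(\Box r)$ with \eqref{trace} gives
\begin{equation}\label{scal}
\nabla^a(r^2\nabla_a\varphi)-(W+\lambda^2)\varphi-\tfrac12\rho_{\phi x}\Phi+2rs'\Xi+s\big(\tfrac12\lambda^2k+r^2\Sigma^c{}_c-4x^T\cM\Phi\big)=r^2J .
\end{equation}
From \eqref{Xi}, \eqref{subs} and \eqref{recon}, $2\Xi=(\lambda^2-U)\Psi+2rr^aP^\Psi_a$ and
\[
\nabla^a(r^2\nabla_a\varphi)=\nabla^a(r^2P^\sigma_a)-s\nabla^a(r^2P^\Psi_a)-r^2s'r^a(2P^\Psi_a-\varpi_a)-\Psi\nabla^a(r^2\nabla_as).
\]
The terms with $s'r^aP^\Psi_a$ cancel in \eqref{scal}. After setting $\varphi=\sigma-s\Psi$ and $\Phi=\chi+\Gamma\Psi$, identity \eqref{sid} shows that the explicit terms in $\Psi$ add up to $\mu s\Psi$. Using $\mu\Psi-4x^T\cM\chi=U\nu-4\lambda^2s\cdot\sigma$ and \eqref{Qeq}, we obtain \eqref{msigma}.

\subsection{Completeness and Lower Multipoles}

Conversely, take a solution of the master equations and reconstruct the fields as in Result \ref{res1}. This determines $k_{ab}$, because for $f\neq0$ a symmetric tensor is fixed by its trace and its contraction with $r^a$. Equation \eqref{mPi} ensures that the reconstructed $v_a$ satisfies \eqref{OPi}. Reversing the steps above gives the vector equations, \eqref{Ek}, \eqref{Eodd} and \eqref{E1}.

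It remains to separate the two equations that were combined into \eqref{Qeq}. Let $\mathcal E_{\mu\nu}$ be the residual of the Einstein equations. Denote its even amplitudes by $\mathcal E_{ab}$, $\mathcal E_a$ and $\mathcal E$, the last multiplying $\Omega_{AB}Y$. Equation \eqref{E1} says that $\mathcal E_{ab}=\mathcal G\,r_ar_b/f$, where $\mathcal G=\mathcal E^c{}_c$. The residuals enter the derivation exactly as additional sources. Hence \eqref{mPsi} gives $2r^a\mathcal E_a=-r\mathcal G$, and \eqref{msigma} shows that the scalar equation has residual $s\mathcal G$. The Bianchi identity and the conservation of the sources then give
\begin{align*}
r^{-2}\nabla^b(r^2\mathcal E_{ab})-\frac{\lambda^2}{r^2}\mathcal E_a-\frac{2r_a}{r^3}\mathcal E=-\frac{4s^2}{r}\mathcal G\,r_a,\qquad
\nabla^a(r^2\mathcal E_a)+\mathcal E=0 .
\end{align*}
The $t$ component of the first gives $\mathcal E_t=0$, so $\mathcal E_a=-r\mathcal G\,r_a/(2f)$. The second then gives $\mathcal E=(Nr^3\mathcal G)'/(2N)$, where the prime is $\partial_r$. In the $r$ component of the first, the derivatives of $\mathcal G$ cancel and one is left with $U\mathcal G/(2rf)=0$. Since $U>0$, all even residuals vanish, including that of the scalar equation. The odd Bianchi identity sets $\mu$ times the remaining odd residual to zero. This completes the proof of Result \ref{res1}.

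For $l=1$ the form \eqref{metric} can still be reached, but \eqref{Ek} is absent. Equation \eqref{Qeq} then determines $k$, and the derivation of \eqref{mchi} and \eqref{msigma} is unchanged. The residual gauge vector $\eta Z^A\partial_A-r^2Y\nabla^a\eta\,\partial_a$ shifts $z_a$ by $r\nabla_a\eta$ and $\Psi$ by $-2\eta$, leaving $\Pi$, $\chi$ and $\sigma$ fixed. Equation \eqref{Eodd} becomes $P^\Pi_a=0$, and \eqref{OPi} determines $v_a$ up to a gradient, which is pure gauge.

For source-free $l=0$ fluctuations at fixed charges, $\Phi=0$ and \eqref{E1} makes $Nr\Xi$ constant. This constant shifts the mass. Setting it to zero, \eqref{scal} becomes $\nabla^a(r^2\nabla_a\varphi)=W\varphi$. In this case we write $\sigma$ for $\varphi$.

\section{Positivity for the Four-Charge Black Holes}\label{app:sugra}

\subsection{Splitting into Sectors}

Along a geodesic of the scalar manifold with tangent $\sigma$ and parameter $t$, the matrix $\cM$ becomes $\cM^{1/2}e^{2t\sS}\cM^{1/2}$. Here $\sS$ is the symmetric generator of $E_{7(7)}$ corresponding to $\sigma$. With $\hat\chi=\cM^{1/2}\chi/r$ and $\hat\Gamma=\cM^{1/2}\Gamma/r$, equation \eqref{C} becomes
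\begin{equation}\label{Cs}
\mathcal C=|\hat\chi|^2+4\hat\chi^T\sS\hat\Gamma+2|\sS\hat\Gamma|^2\ \geq\ -2|\sS\hat\Gamma|^2,\qquad |\hat\Gamma|^2=b .
\end{equation}
The scalar manifold has non-positive curvature, so the curvature terms in $\Theta$ and $W$ are non-negative. We discard them.

The three dilatons have $\sS=\sum_k\sigma_k\sZ_k$, so $\sS\hat\Gamma\in L_+$. The three axions have $\sS=\sum_k\sigma_k\sX_k$, so $\sS\hat\Gamma\in L_-$. The other 64 scalars map $\hat\Gamma$ into the last three terms of \eqref{branch}. These three sets are parallel along the background, because the dilaton and STU submanifolds are totally geodesic. The energy therefore splits into three sectors:
\begin{itemize}
\item an even sector, with $\Psi$, $\chi\in L_+$ and the dilatons;
\item an odd sector, with $\Pi$, $\chi\in L_-$ and the axions;
\item the remaining 48 components of $\chi$ and 64 scalars.
\end{itemize}
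In the last two, $\Theta\geq\lambda^2|\sigma|^2$ and $W\geq0$, which settles their monopoles.

A bar will denote the average over $i=1,\dots,4$. Define
\[
u_i=\frac{\varrho}{\varrho+q_i}\in(0,1),\qquad \tau=\bar u,\qquad p_i=\frac{u_i}\tau,\qquad \kappa=\overline{p^2},\qquad \zeta_i=2|\hat\Gamma_i| .
\]
From \eqref{four} we find $Ndr=d\varrho$, $2a_i\cdot s=1-p_i$, $rp_i'=p_i(\kappa-p_i)$, and
\begin{equation}\label{data}
\begin{gathered}
f=\Big(1-\frac{\varrho_0^2}{\varrho^2}\Big)\tau^2\leq\tau^2,\qquad U=\lambda^2+2\tau-4f,\\
\zeta_i^2=1-2\tau p_i+fp_i^2\leq(1-u_i)^2,\qquad b=\overline{\zeta^2}\leq1 .
\end{gathered}
\end{equation}
For a triplet $\sigma$ of dilatons or of axions, set $\sigma_{(i)}=a_i\cdot\sigma$. These four numbers have mean zero and mean square $|\sigma|^2$. We shall also use Hardy's inequality: for any smooth $h(\varrho)$,
\begin{equation}\label{hardy}
\int r^2f|\sigma'|^2N\,dr=\int(\varrho^2-\varrho_0^2)|\partial_\varrho\sigma|^2d\varrho\ \geq\int\Big(\partial_\varrho h-\frac{h^2}{\varrho^2-\varrho_0^2}\Big)|\sigma|^2d\varrho .
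\end{equation}
It follows by integrating $|(\varrho^2-\varrho_0^2)\partial_\varrho\sigma+h\sigma|^2/(\varrho^2-\varrho_0^2)\geq0$.

\subsection{Generalised Even Sector}

Let $\sE$ be the expectation over $i$ with weights $p_i/4$, and let $\xi=\sE u=\tau\kappa\in[\tau,1)$. Define
\[
\sA=2s\cdot\sigma=-\sE\sigma_{(i)},\qquad \sD=2rs'\cdot\sigma=\sE[(p_i-\kappa)\sigma_{(i)}],\qquad \sV=\sE\sigma_{(i)}^2-\sA^2\geq0 .
\]
Then $r^2\rho_\phi\cdot\sigma=(4\tau-2f\kappa)\sA+2f\sD$, and $|\sS\hat\Gamma|^2$ is the average of $\zeta_i^2\sigma_{(i)}^2$. For $l\geq1$, equations \eqref{Theta}, \eqref{Cs} and \eqref{data} give
\[
\mathcal C+\Theta\geq\mu|\sigma|^2+\sE\big[(4\tau-2fp_i)\sigma_{(i)}^2\big]+(2\tau+4f-2f\kappa)\sA^2+2f\sA\sD-\frac{f^2\sD^2}U .
\]
Now $fp_i\leq\tau$ and $f\kappa\leq\tau$. The variance of $u$ is at most $\xi(1-\xi)$, so the Cauchy--Schwarz inequality gives $f^2\sD^2\leq\tau^2\xi(1-\xi)\sV$. Moreover $\xi(1-\xi)\leq\min(\frac14,1-\tau)$ and $U\geq2+2\tau-4\tau^2\geq2(1-\tau)$. Hence
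\[
\mathcal C+\Theta\geq\tau\Big(2\sA^2-|\sA|\sqrt\sV+\tfrac32\sV\Big)\geq0 .
\]

For $l=0$, equation \eqref{Wdef} gives
\[
\sigma\cdot W\sigma\geq(4\tau-2f\kappa)\sA^2+4f\sA\sD\geq-\frac{2f^2\sD^2}{\tau(2-\xi)} .
\]
The Cauchy--Schwarz inequality with uniform weights gives $f^2\sD^2\leq\tau\,\sE[u(u-\xi)^2]\,|\sigma|^2$. We have $u|u-\xi|\leq\xi^2/4$ for $u\leq\xi$, and $u|u-\xi|\leq1-\xi$ for $u\geq\xi$. Also $\sE(\xi-u)_+=\sE(u-\xi)_+\leq\xi(1-\xi)\leq\frac14$, since $(u-\xi)_+\leq(1-\xi)u$. Therefore
\[
\sE[u(u-\xi)^2]\leq\tfrac14\big(1-\tfrac12\xi\big)^2\leq\tfrac18(2-\xi),\qquad\text{and so}\qquad \sigma\cdot W\sigma\geq-\tfrac14|\sigma|^2 .
\]
With $h=(\varrho-\varrho_0)/2$ the weight in \eqref{hardy} is at least $\frac14$. Thus $E_0\geq0$.

\subsection{Generalised Odd Sector}

Here $|\sS\hat\Gamma|^2\leq(\sum_k|\sigma_k|)^2b\leq3|\sigma|^2$. Hence $\mathcal C+\Theta\geq(\lambda^2-6)|\sigma|^2$, which settles $l\geq2$.

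For $l=1$ we keep the term $4\langle\Gamma,\chi\rangle^2/r^4$ in \eqref{L}. Identify $L_-$ with $L_+$ through $\sX_1\sX_2\sX_3$. That term becomes $4(\hat\Gamma^T\hat\chi)^2$, and $\sS$ becomes $\sigma_1\sX_2\sX_3+\sigma_2\sX_3\sX_1+\sigma_3\sX_1\sX_2$. This matrix has eigenvalues $\sigma_{(i)}$, and orthonormal eigenvectors $n_i$ whose entries are all $\pm\frac12$. Put $m_i=4(n_i^T\hat\Gamma)^2$, so that $\sum m_i=4b$. Minimising over $\hat\chi$,
\[
\mathcal C+2(\hat\Gamma^T\hat\chi)^2\geq-2|\sS\hat\Gamma|^2+\frac{8(\hat\Gamma^T\sS\hat\Gamma)^2}{1+2b}.
\]
Next use \eqref{hardy} with $h=2(\varrho^2-\varrho_0^2)\tau/\varrho$, whose weight is $2(1-b)-4f$. By \eqref{data}, $f\leq(1-\bar\zeta)^2$. Altogether $E_1\geq\int\mathcal I\,d\varrho$, with
\[
\mathcal I=\sum_i(\mathfrak n-m_i)\sigma_{(i)}^2+\frac{\big(\sum_im_i\sigma_{(i)}\big)^2}{1+2b},\qquad \mathfrak n(\zeta)=2-\overline{\zeta^2}-2(1-\bar\zeta)^2 .
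\]
We show that $\mathcal I\geq0$ for all $\zeta\in[0,1]^4$. Label the eigenvectors so that $m_1$ is the largest of the $m_i$.

If $m_1\leq1$, then $m_1\leq\min(1,4\bar\zeta^2)\leq3\bar\zeta-2\bar\zeta^2\leq\mathfrak n$, and we are done.

Otherwise write $m_1=(1+\eta)^2$, with $0<\eta\leq1$. After reordering the charges, $\zeta_1+\zeta_2+\zeta_3\pm\zeta_4=2+2\eta$. The function $\mathfrak n$ is concave, so its minimum on this section of the cube is attained at a vertex. Up to permutations, every vertex is $(1,1,2\eta,0)$ or $(1,1,1,|1-2\eta|)$. Evaluating there gives
\[
\mathfrak n\geq1+\eta-\tfrac32\eta^2 .
\]
For $i\neq1$, each of $n_1\pm n_i$ has two non-zero entries, equal to $\pm1$. Hence $\sqrt{m_1}+\sqrt{m_i}\leq2$, and we may write $m_i=(1-\eta)^2-d_i$ with $0\leq d_i\leq1$. Let $d=\sum_{i\neq1}d_i$. From $\sum m_i=4b$,
\[
1+2b+d=3-2\eta+2\eta^2+\tfrac12d\leq\tfrac92 .
\]
In these variables,
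\[
\mathcal I=\big[\mathfrak n-(1-\eta)^2\big]\sum_i\sigma_{(i)}^2-4\eta\,\sigma_{(1)}^2+\sum_{i\neq1}d_i\sigma_{(i)}^2+\frac{\big(4\eta\,\sigma_{(1)}-\sum_{i\neq1}d_i\sigma_{(i)}\big)^2}{1+2b}.
\]
By the Cauchy--Schwarz inequality, the last two terms add up to at least $16\eta^2\sigma_{(1)}^2/(1+2b+d)$. Since the $\sigma_{(i)}$ sum to zero, $\sum_i\sigma_{(i)}^2\geq\frac43\sigma_{(1)}^2$. Therefore
\[
\mathcal I\geq\Big[\tfrac43\big(3\eta-\tfrac52\eta^2\big)-4\eta+\tfrac{32}9\eta^2\Big]\sigma_{(1)}^2=\tfrac29\eta^2\sigma_{(1)}^2\geq0 .
\]

\subsection{Remaining Fields}

Sixteen of the other scalars lie in $\mathfrak{so}(4,4)$ and annihilate $\hat\Gamma$. The rest lie in $(1,2,2;8_v)$, $(2,1,2;8_s)$ and $(2,2,1;8_c)$. These three sets map $\hat\Gamma$ into three mutually orthogonal terms of \eqref{branch}, so it suffices to treat the first.

That set belongs to the subalgebra $\mathfrak{so}(6,6)$, which acts on $(2,2,2;1)+(2,1,1;8_v)=\mathbb R^2\otimes(\mathbb R^4\oplus\mathbb R^8)$. On $\mathbb R^{12}$ one has $\mathrm{tr}\,\sS^2=4|\sigma|^2$, the normalisation being fixed by the dilaton generator $\sZ_2$. For our scalars $\sS$ is off-diagonal, with a block $\mathsf B:\mathbb R^4\to\mathbb R^8$, so $\mathrm{tr}\,\mathsf B^T\mathsf B=2|\sigma|^2$. The two $\mathbb R^4$ components $\hat\Gamma_\pm$ of $\hat\Gamma$ are orthogonal. Each contains two of the four charges, so $|\hat\Gamma_\pm|^2\leq\frac12$. Hence
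\[
|\sS\hat\Gamma|^2=|\mathsf B\hat\Gamma_+|^2+|\mathsf B\hat\Gamma_-|^2\leq|\sigma|^2,
\]
and $\mathcal C+\Theta\geq(\lambda^2-2)|\sigma|^2\geq0$ for all $l\geq1$. This completes the proof of Result \ref{res3}.

\end{document}
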